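\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\CE}{\mathcal C_E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\rank}{\operatorname{rank}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Embeddings into symmetric operator ideals]
{Isomorphic embeddings of symmetric function spaces into
symmetric operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a symmetric quasi-Banach function space on \((0,1)\) or
\((0,\infty)\), and let \(E\) be a symmetric quasi-Banach sequence
space containing no copy of \(c_0\). We show that
\[
 X\hookrightarrow\CE
 \quad\Longleftrightarrow\quad
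 X=L_2\ \text{ or }\ X\hookrightarrow E.
\]
The assumption on \(c_0\) cannot be dropped: for each \(2<q<\infty\)
there is a separable \(E\) with \(L_q(0,1)\hookrightarrow\CE\) and
\(\ell_2\not\hookrightarrow E\). We also show that \(L_2\) is the only
symmetric function space that embeds into a Lorentz--Schatten ideal
\(\mathcal C_{p,q}\), \(0<p,q<\infty\), into the separable part of
\(\mathcal C_{p,\infty}\), into an Orlicz ideal with the
\(\Delta_2\)-condition, or into the compact operators.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric function space is a nonzero quasi-Banach space \(X\) of
measurable functions on \((0,\alpha)\), \(\alpha\in\{1,\infty\}\), such
that \(g\in X\) and \(\mu(f)\leq\mu(g)\) imply \(f\in X\) and
\(\|f\|_X\leq\|g\|_X\). Here \(\mu(f)\) is the decreasing rearrangement
of \(|f|\). Symmetric sequence spaces \(E\) are defined in the same
way. The ideal \(\CE\) consists of the compact operators \(x\) on
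\(H=\ell_2\) whose singular value sequence \(\mu(x)\) lies in \(E\),
with \(\|x\|_E=\|\mu(x)\|_E\). For the Lorentz space \(E=\ell_{p,q}\)
it is denoted by \(\mathcal C_{p,q}\). We write \(X\hookrightarrow Y\)
if there is an isomorphic embedding of \(X\) into \(Y\), and \(X=L_2\)
if the two spaces coincide with equivalent quasi-norms.

There are two evident ways to embed a space into \(\CE\): the matrices
supported on one row form a Hilbert space, and the diagonal matrices
form a copy of \(E\). By a theorem of Arazy \cite{Arazy}, every basic
sequence in a separable Banach ideal \(\CE\) has a subsequence whose
span embeds into \(\ell_2\oplus E\); a quasi-Banach version is given in
\cite{HSY}. Because it passes to subsequences, this theorem does not
decide which function spaces embed into \(\CE\).

For the Schatten class \(\mathcal C_p\), \(p>2\), the space
\(L_p(0,1)\) was excluded by Arazy and Lindenstrauss \cite{AL}.
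Astashkin, Huang, and Sukochev \cite{AHS} raised the question for
general \(X\) and \(E\). Their principal non-embedding criteria concern
certain \(p\)-convex and \(q\)-concave spaces \(E\),
\(2<p\leq q<\infty\). The case in which \(X\) and \(E\) both belong to
the Lorentz scale was settled by Huang, Sukochev, and Zanin \cite{HSZ}
and by Gao and Huang \cite{GH}: for finite indices,
\(L_{p_1,q_1}(0,1)\hookrightarrow\mathcal C_{p_2,q_2}\) only if
\(p_1=q_1=2\). We show that, in the absence of \(c_0\), the two evident
embeddings account for all symmetric function spaces in \(\CE\).

\begin{theorem}\label{thm:main}
Let \(X\) be a symmetric function space on \((0,1)\) or \((0,\infty)\),
and let \(E\) be a symmetric sequence space. Assume that
\begin{enumerate}
\item[(a)] \(c_0\not\hookrightarrow E\), or
\item[(b)] \(E\) is separable and some function in \(X\) is not square
integrable on \((0,1)\).
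\end{enumerate}
Then
\[
 X\hookrightarrow\CE
 \quad\Longleftrightarrow\quad
 X=L_2\ \text{ or }\ X\hookrightarrow E.
\]
Moreover, if \(X\hookrightarrow\CE\) and \(X\neq L_2\), then
\(\ell_2\hookrightarrow E\), and the mean-zero Haar system of \(X\) is
equivalent to a sequence of disjoint finitely supported vectors in
\(E\).
\end{theorem}

In particular, if \(E\) contains neither \(c_0\) nor \(\ell_2\), then
\(L_2\) is the only symmetric function space in \(\CE\). This covers
every \(p\)-convex and \(q\)-concave \(E\) with \(2<p\leq q<\infty\).
For the classical ideals the same conclusion holds even when \(E\)
contains \(\ell_2\) or \(c_0\).

\begin{theorem}\label{thm:classical}
Let \(0<p,q<\infty\), and let \(E\) be one of the following spaces:
\begin{enumerate}
\item[(i)] \(\ell_{p,q}\), or a Lorentz space \(d(\omega,q)\) with a
nonincreasing, nonsummable weight \(\omega\);
\item[(ii)] an Orlicz space \(\ell_M\), where \(M\) is a nondegenerate
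convex Orlicz function with the \(\Delta_2\)-condition at zero;
\item[(iii)] the separable part \(\ell_{p,\infty}^0\) of
\(\ell_{p,\infty}\), or \(c_0\).
\end{enumerate}
Then, for every symmetric function space \(X\) on \((0,1)\) or
\((0,\infty)\),
\[
 X\hookrightarrow\CE\quad\Longleftrightarrow\quad X=L_2.
\]
\end{theorem}

The main theorem of \cite{GH} is the case \(X=L_q(0,1)\),
\(E=\ell_{p,q}\). Part (ii) extends the theorem of Lindenstrauss and
Tzafriri \cite[Theorem~3]{LT} that a non-Hilbertian Orlicz function
space embeds into no separable Orlicz sequence space. A partial
noncommutative version of that theorem was obtained in \cite{AHS}.

One might expect Theorem~\ref{thm:main} to hold for every separable
\(E\). By (b), it does when \(X=L_q(0,1)\) with \(q<2\). It fails for
every finite \(q>2\).

\begin{theorem}\label{thm:example}
For every \(2<q<\infty\) there is a separable symmetric Banach sequence
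space \(E\) such that \(L_q(0,1)\hookrightarrow\CE\) and
\(\ell_2\not\hookrightarrow E\). In particular,
\(L_q(0,1)\not\hookrightarrow E\).
\end{theorem}

We do not characterize the separable spaces \(E\) containing \(c_0\)
for which this happens.

As in \cite{AL,AHS} and \cite[Lemma~4.1]{GH}, we study an embedding
\(T\) on a copy of the Haar system whose images are almost block
matrices. We split these matrices into row, column, and diagonal parts,
following \cite{Arazy}. The additional ingredient is a positive
operator-valued measure, built in Section~\ref{sec:squares} from weak
limits of the squares \((Tf)^2\). Its additivity replaces the random
selection in \cite[Lemma~4.3]{GH}. In Section~\ref{sec:haar} we use it
to bound the row and column parts of the whole Haar system by one
Hilbertian seminorm. Sections~\ref{sec:proof}, \ref{sec:classical}, and
\ref{sec:example} contain the proofs of the three theorems.

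\section{Weak limits of squares}\label{sec:squares}

We normalize \(E\) so that the unit vectors have quasi-norm one. Let
\(\pi_d\) be the projection onto the first \(d\) vectors of an
orthonormal basis of \(H\). Weak convergence of operators always refers
to the weak operator topology, which is compact and metrizable on
closed balls of \(B(H)\). If \(E\) is separable, then so is \(\CE\),
and \(\pi_dx\pi_d\to x\) in \(\CE\) for each \(x\in\CE\).

If \(c_0\not\hookrightarrow E\), then a sequence whose finite
truncations are bounded in \(E\) belongs to \(E\) and is the limit of
these truncations. Otherwise, successive pieces of it with quasi-norms
bounded below would span \(c_0\). In particular, such an \(E\) is
separable.

For \(y\in B(H)\), let \(\mu_k(y)=\inf\{\|y-z\|_\infty:\rank z<k\}\) and
\[
 N(y)=\sup_m\bigl\|(\mu_k(y)^{1/2})_{k\leq m}\bigr\|_E\in[0,\infty].
\]
Then \(N(\lambda y)=|\lambda|^{1/2}N(y)\) and
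\(\|y\|_\infty\leq N(y)^2\), and \(N\) is increasing on positive
operators. Also \(N(xx^*)\leq\|x\|_E\), with equality if \(x\) has
finite rank. Since
\begin{equation}\label{eq:fan}
 \mu_{2k-1}(y+z)\leq\mu_k(y)+\mu_k(z),
\end{equation}
\(N\) satisfies a quasi-triangle inequality. Fix a common
quasi-triangle constant \(\kappa\geq1\) for \(X\), \(\CE\), and \(N\).
For finite sums we have
\(N(\sum_{j\geq1}y_j)\leq\sum_j\kappa^jN(y_j)\), and likewise for the
two quasi-norms.

\begin{lemma}\label{lem:N}
\textup{(i)} If \(y_n\to y\) weakly, then \(N(y)\leq\liminf_nN(y_n)\).

\textup{(ii)} Let \(c_0\not\hookrightarrow E\), \(R\geq0\), and
\(N(R)<\infty\). Then \(N(R-\pi_nR\pi_n)\to0\). If
\(-R\leq y_n\leq R\) and \(y_n\to0\) weakly, then \(N(y_n)\to0\).
\end{lemma}

\begin{proof}
(i) The identity \(\mu_k(y)=\sup_d\mu_k(\pi_dy\pi_d)\) gives
\(\mu_k(y)\leq\liminf_n\mu_k(y_n)\). Thus, for fixed \(m\) and
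\(\theta>1\), we have \(\mu_k(y)\leq\theta\mu_k(y_n)\) for all
\(k\leq m\) once \(n\) is large.

(ii) The sequence \((\mu_k(R)^{1/2})\) belongs to \(E\), so \(R\) is
compact. Let \(z_n\) stand for either \(R-\pi_nR\pi_n\) or
\(y_n=\frac12(R+y_n)-\frac12(R-y_n)\). By \eqref{eq:fan},
\(\mu_{2k-1}(z_n)\leq2\mu_k(R)\). Moreover, \(\|z_n\|_\infty\to0\).
This is clear in the first case. In the second,
\(y_n=R^{1/2}v_nR^{1/2}\) with contractions \(v_n\), so
\(\|y_n-\pi_dy_n\pi_d\|_\infty\to0\) as \(d\to\infty\), uniformly in
\(n\). Hence the sequences \((\mu_k(z_n)^{1/2})_k\) tend to zero
coordinatewise and are dominated by one element of \(E\), whose tails
tend to zero in \(E\).
\end{proof}

From now until the end of Section~\ref{sec:classical}, \(E\) is
separable and \(T:X\to\CE\) is an isomorphic embedding. Replacing
\(T\) by a multiple of
\[
 f\longmapsto\begin{pmatrix}0&Tf\\(T\bar f)^*&0\end{pmatrix},
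\]
we may assume that \(Tf\) is self-adjoint for real \(f\) and that
\begin{equation}\label{eq:T}
 K^{-1}\|f\|_X\leq\|Tf\|_E\leq\|f\|_X.
\end{equation}
The constants denoted by \(C\) or implicit in \(\lesssim\) and
\(\approx\) depend only on \(X\), \(E\), and \(T\).

Dyadic intervals are subintervals of \((0,\alpha)\) of the form
\(((k-1)2^{-n},k2^{-n})\) with \(n\geq0\). Those of length one are
\(J_k=(k-1,k)\). We ignore null sets. A \emph{dyadic set} is a finite
union of dyadic intervals, and a \emph{step function} is a finite
linear combination of their indicators. Let \(\Ex_n\) denote averaging
over the dyadic intervals of length \(2^{-n}\). Since \(X\) is
separable, it does not contain \(\ell_\infty\), and so its quasi-norm
is order continuous. Therefore the step functions are dense in \(X\),
and
\[
 \varphi(t)=\|1_{(0,t)}\|_X\longrightarrow0\qquad(t\to0).
\]
For real step functions, \(f_n\rightharpoonup f\) means that the
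\(f_n\) are uniformly bounded, are supported in one dyadic set, and
satisfy \(\int_If_n\to\int_If\) for every dyadic interval \(I\).

\begin{proposition}\label{prop:Phi}
There is a positive linear map \(\Phi\) from the real step functions
to the self-adjoint operators on \(H\) with the following properties.
\begin{enumerate}
\item[(i)] For every step function \(u\geq0\) there are real step
functions \(f_n\) such that
\begin{equation}\label{eq:attain}
 f_n^2=u,\qquad \Ex_nf_n=0,
\end{equation}
and \((Tf_n)^2\to\Phi(u)\) weakly. Consequently,
\(N(\Phi(u))\leq\|u^{1/2}\|_X\).
\item[(ii)] If \(f_n\rightharpoonup f\), then \(Tf_n\to Tf\) and
\(\Phi(f_n)\to\Phi(f)\) weakly.
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\ell\) be a linear functional on the real step functions such
that \(\ell(1_A)\to0\) as \(|A|\to0\). On each \(J_k\), the set
function \(A\mapsto\ell(1_A)\) extends by continuity to an absolutely
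continuous measure. Thus \(\ell\) has a locally integrable density,
and \(f_n\rightharpoonup f\) implies \(\ell(f_n)\to\ell(f)\). Since
\(\|T1_A\|_\infty\leq\varphi(|A|)\), this applies to
\(\ell(f)=\langle(Tf)\xi,\xi\rangle\), \(\xi\in H\), and proves (ii)
for \(T\).

For \(u\geq0\), let \(\Sigma(u)\) be the set of weak limits of
\((Tf_n)^2\) over all sequences satisfying \eqref{eq:attain}. Such
sequences exist, and \eqref{eq:attain} passes to subsequences. Hence
\(\Sigma(u)\) is a nonempty bounded set of positive operators. A
diagonal argument shows that it is weakly closed. Clearly
\(\Sigma(\lambda u)=\lambda\Sigma(u)\) for \(\lambda\geq0\). We claim
that
\begin{equation}\label{eq:additive}
 \Sigma(u)+\Sigma(v)\subset\Sigma(u+v)\qquad\text{if }uv=0.
\end{equation}
Let \((f_n)\) and \((g_n)\) define elements of \(\Sigma(u)\) and
\(\Sigma(v)\). Since \(g_k\rightharpoonup0\), for fixed \(n\) the
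operators \((Tf_n)(Tg_k)+(Tg_k)(Tf_n)\) tend weakly to zero as
\(k\to\infty\). Choose \(k_n\geq n\) so that they tend weakly to zero
along \(k=k_n\). The sequence \((f_n+g_{k_n})\) then proves
\eqref{eq:additive}.

Select \(R_I\in\Sigma(1_I)\) for each dyadic interval \(I\). Writing
\(u_I\) for the mean of \(u\) on \(I\), put
\[
 \Phi_m(u)=\sum_{|I|=2^{-m}}u_IR_I.
\]
If \(u\geq0\), then \(\Phi_m(u)\in\Sigma(u)\) for all large \(m\), by
\eqref{eq:additive}. Define \(\Phi(u)\) as the weak limit of
\(\Phi_m(u)\) along a fixed free ultrafilter. Then \(\Phi\) is linear
and \(\Phi(u)\in\Sigma(u)\) for \(u\geq0\). Together with
Lemma~\ref{lem:N}(i), this gives (i). In particular,
\(\|\Phi(1_A)\|_\infty\leq\varphi(|A|)^2\), so the first paragraph
proves (ii) for \(\Phi\).
\end{proof}

Let \(B\) be a dyadic set and \(v\) a real step function on \((0,1)\),
extended periodically. Put \(v_n^B(t)=1_B(t)v(2^nt)\). Then
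\(v_n^B\rightharpoonup(\int_0^1v)1_B\), and for large \(n\) the
function \(v_n^B\) has the distribution of \(v(t/|B|)\) on
\((0,|B|)\). If \(v=1_{(0,\theta)}\) with a dyadic rational
\(\theta\in[0,1]\), then \(v_n^B\) is the indicator of a dyadic set
\(B(\theta,n)\subset B\). This set has measure \(\theta|B|\) for large
\(n\), and
\begin{equation}\label{eq:thin}
 \Phi(1_{B(\theta,n)})\longrightarrow\theta\,\Phi(1_B)
 \quad\text{weakly}.
\end{equation}

\begin{lemma}\label{lem:spread}
Let \(f\) be a step function. Then \(\int_{J_k}|f|\lesssim\|f\|_X\)
for all \(k\). If \(f\) is supported in \((0,L)\), where
\(L=2^l\in[1,\alpha]\), and \(B\) is a dyadic set of measure \(L\), then
\begin{equation}\label{eq:spread}
 N\bigl(L^{-1}\Phi(1_B)\bigr)\,\|f\|_2\leq\|f\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Let \(v\) be the translate of \(|f|1_{J_k}\) to \(J_1\). The operators
\(Tv_n^{J_1}\) have operator norm at most \(\|f\|_X\) and converge
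weakly to \((\int_{J_k}|f|)\,T1_{J_1}\). As \(T1_{J_1}\neq0\), the first
assertion follows. For the second, take \(v(t)=|f(Lt)|^2\). Then
\(N(\Phi(v_n^B))\leq\|f\|_X\) for large \(n\), and
\(\Phi(v_n^B)\to\|f\|_2^2L^{-1}\Phi(1_B)\) weakly. Apply
Lemma~\ref{lem:N}(i).
\end{proof}

\section{Decomposition of the Haar system}\label{sec:haar}

We begin with a single step of the construction.

\begin{lemma}\label{lem:step}
Let \(A\) be a dyadic set, \(d\geq0\), and \(\eps>0\). There are a real
step function \(g\) with \(g^2=1_A\) and \(\int g=0\), and an integer
\(d'>d\), such that the operators
\[
 P=\pi_{d'}-\pi_d,\qquad a=\pi_d(Tg)P,\qquad b=P(Tg)P
\]
satisfy
\[
 \|Tg-a-a^*-b\|_E<\eps,\qquad
 N\bigl(aa^*-\pi_d\Phi(1_A)\pi_d\bigr)<\eps.
\]
If \(c_0\not\hookrightarrow E\), we may also require
\(N(\Phi(g))<\eps\).
\end{lemma}

\begin{proof}
Take \((f_n)\) from Proposition~\ref{prop:Phi}(i) with \(u=1_A\), and
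put \(x_n=Tf_n\). In the finite-dimensional space \(\pi_dB(H)\pi_d\) we
have \(\pi_dx_n\pi_d\to0\) and
\[
 \pi_dx_n(1-\pi_d)x_n\pi_d
 =\pi_dx_n^2\pi_d-(\pi_dx_n\pi_d)^2
 \longrightarrow\pi_d\Phi(1_A)\pi_d.
\]
Also \(-\Phi(1_A)\leq\Phi(f_n)\leq\Phi(1_A)\) and \(\Phi(f_n)\to0\)
weakly. If \(c_0\not\hookrightarrow E\), Lemma~\ref{lem:N}(ii) gives
\(N(\Phi(f_n))\to0\). Let \(g=f_n\) and \(x=x_n\) for a sufficiently
large \(n\). We have
\[
 x-a-a^*-b=\pi_dx\pi_d+(x-\pi_{d'}x\pi_{d'}),
\]
and \(aa^*\to\pi_dx(1-\pi_d)x\pi_d\) as \(d'\to\infty\). Thus every
sufficiently large \(d'\) works.
\end{proof}

Suppose the lemma is applied successively to \(A_j,d_j,\eps_j\),
\(j\geq1\), with \(d_{j+1}\geq d_j'\), and produces
\(g_j,P_j,a_j,b_j\). The projections \(P_j\) are pairwise orthogonal,
so \(a_ia_j^*=0\) for \(i\neq j\). Hence both
\(\|\sum t_ja_j\|_E\) and \(\|\sum t_ja_j^*\|_E\) equal
\(N(\sum|t_j|^2a_ja_j^*)\). For all finitely supported \((t_j)\) this
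gives
\begin{equation}\label{eq:offdiag}
 \Bigl\|\sum_jt_j(Tg_j-b_j)\Bigr\|_E
 \lesssim N\Bigl(\sum_j|t_j|^2\pi_{d_j}\Phi(1_{A_j})\pi_{d_j}\Bigr)
 +\sum_j\kappa^j\eps_j|t_j|.
\end{equation}

In the rest of this section we assume (a) or (b) of
Theorem~\ref{thm:main}. If \(\Phi\neq0\), positivity gives
\(\Phi(1_{J_k})\neq0\) for some \(k\). Then \eqref{eq:spread} with
\(L=1\) and the symmetry of \(X\) yield
\begin{equation}\label{eq:localL2}
 \sup_k\|f1_{J_k}\|_2\lesssim\|f\|_X
\end{equation}
for step functions. Convergence in \(X\) implies convergence in
measure, so \eqref{eq:localL2} extends to all of \(X\) and rules out
(b). Therefore \emph{either \(\Phi=0\), or
\(c_0\not\hookrightarrow E\) and \eqref{eq:localL2} holds}.

The next lemma selects the sets on which the construction starts.
When \(\alpha=1\), the index \(k\) takes only the value \(1\).

\begin{lemma}\label{lem:roots}
There are disjoint dyadic sets \(B_k\) of measure one and weights
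\(w_k\geq0\) such that
\[
 \|f\|_w:=\Bigl(\sum_kw_k\int_{J_k}|f|^2\Bigr)^{1/2}\lesssim\|f\|_X
\]
for step functions \(f\), and
\begin{equation}\label{eq:roots}
 N\Bigl(\sum_k\lambda_k\Phi(1_{B_k})\Bigr)
 \lesssim\Bigl(\sum_kw_k\lambda_k\Bigr)^{1/2}
\end{equation}
for finitely supported nonnegative \((\lambda_k)\). If \(X\neq L_2\),
then \(\|\cdot\|_w\) and \(\|\cdot\|_X\) are not equivalent on the step
functions.
\end{lemma}

\begin{proof}
If \(\Phi=0\), take \(B_k=J_k\) and \(w_k=0\). Assume that
\(\Phi\neq0\).

Suppose that \(\|f\|_2\lesssim\|f\|_X\) for all step functions. Take
\(B_k=J_k\) and \(w_k=1\). If the \(\lambda_k\) are dyadic rationals
with sum at most one, the sets \(\bigcup_kJ_k(\lambda_k,n)\) have
measure at most one. By \eqref{eq:thin},
Proposition~\ref{prop:Phi}(i), and Lemma~\ref{lem:N}(i), the left side
of \eqref{eq:roots} is at most \(\varphi(1)\). Monotonicity and
homogeneity give \eqref{eq:roots} in general.

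In the remaining case, \(\alpha=\infty\) by \eqref{eq:localL2}. Given
\(\eps>0\), there is a step function \(f\) with \(\|f\|_2=1\) and
\(\|f\|_X<\eps\), supported in some \((0,L)\), \(L=2^l\geq1\). Every
dyadic set \(B\) of measure \(L\) then satisfies
\(N(L^{-1}\Phi(1_B))<\eps\). By \eqref{eq:thin} and
Lemma~\ref{lem:N}(ii) with \(R=\Phi(1_B)\), for large \(n\) the set
\(B(1/L,n)\) has measure one and
\(N(\Phi(1_{B(1/L,n)}))<2\kappa\eps\). We can therefore choose disjoint
dyadic sets \(B_k\) of measure one with
\(N(\Phi(1_{B_k}))\leq(2\kappa)^{-k}\). Put \(w_k=2^{-k}\). The left
side of \eqref{eq:roots} is at most
\(\sum_k2^{-k}\lambda_k^{1/2}\leq(\sum_kw_k\lambda_k)^{1/2}\), and
\(\|f\|_w\lesssim\|f\|_X\) by \eqref{eq:localL2}.

In the first and third cases \(\inf_k\|1_{J_k}\|_w=0\), and in the
second \(\|\cdot\|_w=\|\cdot\|_2\). This proves the last assertion.
\end{proof}

Enumerate the dyadic intervals as \((I_j)_{j\geq1}\) so that each
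interval precedes its halves. The Haar function \(h_j=h_{I_j}\) equals
\(1\) on the left half of \(I_j\), \(-1\) on the right half, and zero
elsewhere.

\begin{proposition}\label{prop:haar}
There are disjoint finitely supported vectors \(y_j\in E\) such that
every finite sum \(f=\sum_jt_jh_j\) satisfies
\begin{equation}\label{eq:haar}
 \|f\|_X\approx\|f\|_w+\Bigl\|\sum_jt_jy_j\Bigr\|_E.
\end{equation}
\end{proposition}

\begin{proof}
Put \(\eps_j=\eta(2\kappa)^{-j}|I_j|\), where \(\eta>0\) will be fixed
below. We define \(A_j\) and \(g_j\) by induction. If \(I_j=J_k\), let
\(A_j=B_k\). If \(I_j\) is the left or right half of \(I_i\), let
\(A_j=\{g_i=1\}\) or \(A_j=\{g_i=-1\}\), respectively. With
\(d_0'=0\), choose \(d_j\geq d_{j-1}'\) such that
\begin{equation}\label{eq:tail}
 N\bigl(\Phi(1_{A_j})-\pi_{d_j}\Phi(1_{A_j})\pi_{d_j}\bigr)<\eps_j.
\end{equation}
Then apply Lemma~\ref{lem:step} to \(A_j,d_j,\eps_j\), requiring that
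\begin{equation}\label{eq:halve}
 N(\Phi(g_j))<\eps_j.
\end{equation}
Both requirements are trivial if \(\Phi=0\). Otherwise
\(c_0\not\hookrightarrow E\), and they can be met by
Lemmas~\ref{lem:N}(ii) and~\ref{lem:step}.

Since \(\int g_j=0\), we have \(|A_j|=|I_j|\) for all \(j\). Define a
linear map \(U\) on the step functions by \(U1_{J_k}=1_{B_k}\) and
\(Uh_j=g_j\). Then \(U1_{I_j}=1_{A_j}\), and \(U\) preserves
distributions.

Let \(f=\sum_jt_jh_j\). Lemma~\ref{lem:spread} gives
\(|t_j|\lesssim|I_j|^{-1}\|f\|_X\), so
\(\sum_j\kappa^j\eps_j|t_j|\lesssim\eta\|f\|_X\). Put
\(S=\sum_j|t_j|^21_{I_j}\). By \eqref{eq:offdiag} and \eqref{eq:tail},
\[
 \Bigl\|TUf-\sum_jt_jb_j\Bigr\|_E\lesssim N(\Phi(US))+\eta\|f\|_X.
\]
If \(\Phi\neq0\), expand \(S\) as a finite sum
\(S=\sum_k\lambda_k1_{J_k}+\sum_j\theta_jh_j\). By orthogonality and
\eqref{eq:localL2},
\[
 \lambda_k=\int_{J_k}S=\int_{J_k}|f|^2,\qquad
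 |\theta_j|\leq|I_j|^{-1}\sup_k\lambda_k\lesssim|I_j|^{-1}\|f\|_X^2.
\]
Since \(\Phi(US)=\sum_k\lambda_k\Phi(1_{B_k})+\sum_j\theta_j\Phi(g_j)\),
\eqref{eq:roots} and \eqref{eq:halve} give
\[
 N(\Phi(US))\lesssim\|f\|_w+\sum_j\kappa^j\eps_j|\theta_j|^{1/2}
 \lesssim\|f\|_w+\eta\|f\|_X.
\]
The final bound is trivial if \(\Phi=0\). None of the constants depends
on \(\eta\), so we may fix \(\eta\) such that
\[
 \Bigl\|TUf-\sum_jt_jb_j\Bigr\|_E
 \leq C\|f\|_w+\frac{\|f\|_X}{2\kappa K}.
\]
Combining this with \eqref{eq:T} and \(\|f\|_w\lesssim\|f\|_X\), we
obtain \(\|f\|_X\approx\|f\|_w+\|\sum_jt_jb_j\|_E\). Finally, let
\(y_j\) list the singular values of \(b_j=P_jb_jP_j\) on the
coordinates \(d_j+1,\ldots,d_j'\). Then
\(\|\sum_jt_jb_j\|_E=\|\sum_jt_jy_j\|_E\).
\end{proof}

\section{Proof of the classification}\label{sec:proof}

To remove the Hilbertian term from \eqref{eq:haar}, we need a
Khintchine inequality in \(X\). Let \(r_n\) be the function equal to
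\(h_I\) on every dyadic interval \(I\) of length \(2^{-n}\). The
following proof adapts standard Banach space arguments; compare
\cite[Section~2.c]{LT2} and \cite[Lemma~2.7]{AHS}.

\begin{lemma}\label{lem:khintchine}
Suppose that \(\|\sum_j\pm t_jh_j\|_X\leq K_0\|\sum_jt_jh_j\|_X\) for
all finite sums and all signs. Let \(u=\Ex_mu\) be a step function.
Suppose that on each dyadic interval \(I\) of length \(2^{-m}\) the
function \(g\) is a finite sum \(\sum_{n\geq m}s_{I,n}r_n\) with real
coefficients and \(\sum_ns_{I,n}^2=1\). Then
\(\|ug\|_X\approx\|u\|_X\), with constants depending only on \(K_0\)
and \(\kappa\).
\end{lemma}

\begin{proof}
For \(0<\delta\leq1\), put \(\sigma_\delta u(t)=\mu(u)(t/\delta)\),
with \(\mu(u)\) extended by zero. Fix an integer \(l\geq4K_0\), and
extend periodically the functions
\[
 \psi=\sum_{i=0}^{l-1}h_{(0,2^{-i})},\qquad
 \widetilde\psi=\sum_{i=0}^{l-1}(-1)^ih_{(0,2^{-i})}.
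\]
Then \(\psi=l\) on \((0,2^{-l})\) and \(|\widetilde\psi|\leq2\). The
Haar coefficients of \(u(t)\psi(2^mt)\) and
\(u(t)\widetilde\psi(2^mt)\) differ only in sign, so
\(l\|\sigma_{2^{-l}}u\|_X\leq2K_0\|u\|_X\). Thus
\(\|\sigma_{2^{-l}}u\|_X\leq\frac12\|u\|_X\) for every step function,
and iteration gives \(\|\sigma_\delta u\|_X\leq2\delta^{1/l}\|u\|_X\).

By Hoeffding's inequality, the set \(\{|g|\geq k\}\) has relative
measure at most \(2e^{-k^2/2}\) in each \(I\). Hence
\[
 \|ug\|_X\leq\sum_{k\geq0}\kappa^{k+1}\|u1_{\{|g|\geq k\}}\|_X
 \leq4\sum_{k\geq0}\kappa^{k+1}e^{-k^2/(2l)}\|u\|_X.
\]
By the Paley--Zygmund inequality, \(\{|g|\geq1/2\}\) has relative
measure at least \(3/16\) in each \(I\). Hence
\(\|\sigma_{1/6}u\|_X\leq2\|ug\|_X\). The lower estimate follows because
\(u\) is a sum of six functions with rearrangement \(\sigma_{1/6}u\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
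Both \(\ell_2\) and \(E\) embed into \(\CE\), which gives one
implication. Suppose that \(X\hookrightarrow\CE\) and \(X\neq L_2\).
Take \((y_j)\) from Proposition~\ref{prop:haar}, and put
\(V(\sum_jt_jh_j)=\sum_jt_jy_j\). Since
\begin{equation}\label{eq:orth}
 \Bigl\|\sum_jt_jh_j\Bigr\|_w^2=\sum_j|t_j|^2\|h_j\|_w^2,
\end{equation}
the right side of \eqref{eq:haar} depends only on the moduli
\(|t_j|\). Thus Lemma~\ref{lem:khintchine} applies.

Let \(u=\Ex_mu\) be a step function. The vectors \(V(ur_n)\),
\(n\geq m\), are disjoint and finitely supported. For finitely
supported real \(s=(s_n)\) we have
\(\|u\sum_ns_nr_n\|_w=\|u\|_w\|s\|_2\). Therefore \eqref{eq:haar} and
Lemma~\ref{lem:khintchine} give
\[
 \bigl(C^{-1}\|u\|_X-\|u\|_w\bigr)\|s\|_2
 \leq\Bigl\|\sum_{n\geq m}s_nV(ur_n)\Bigr\|_E
 \leq C\|u\|_X\|s\|_2,
\]
with \(C\) independent of \(u\). By disjointness, this also holds for
complex \(s\). By Lemma~\ref{lem:roots}, we can choose \(u\) with
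\(\|u\|_w<C^{-1}\|u\|_X\). Hence \(E\) contains a sequence \((x_j)\) of
disjoint finitely supported vectors equivalent to the unit vector
basis of \(\ell_2\).

By symmetry, we may move all the \(y_j\) to the odd coordinates and all
the \(x_j\) to the even ones. The vectors \(z_j=y_j+\|h_j\|_wx_j\) are
then disjoint, and \eqref{eq:haar} and \eqref{eq:orth} yield
\begin{equation}\label{eq:disjoint}
 \Bigl\|\sum_jt_jh_j\Bigr\|_X\approx\Bigl\|\sum_jt_jz_j\Bigr\|_E.
\end{equation}
Given a step function \(f\), compress \(f|_{J_k}\) onto the left half
of \(J_k\) and \(-f|_{J_k}\) onto the right half, for each \(k\). This
linear map preserves \(\mu(f)\) and takes values in the span of
\((h_j)\). By \eqref{eq:disjoint} and the density of the step
functions, \(X\hookrightarrow E\).
\end{proof}

\section{Lorentz and Orlicz ideals}\label{sec:classical}

\begin{proof}[Proof of Theorem~\ref{thm:classical}, cases \textup{(i)}
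and \textup{(ii)}]
These spaces do not contain \(c_0\). Suppose that
\(X\hookrightarrow\CE\) and \(X\neq L_2\), so that \eqref{eq:disjoint}
holds. Let \(u=\sum_{i=1}^\nu\beta_i1_{D_i}\), where \(\beta_i>0\) and
the \(D_i\) are distinct dyadic intervals of length \(\tau=2^{-m}\). We
shall prove that
\begin{equation}\label{eq:goal}
 \|u\|_X\approx\varphi(\tau)\Bigl(\sum_i\beta_i^2\Bigr)^{1/2}.
\end{equation}
For \(u=1_{(0,1)}\) this gives \(\varphi(\tau)\approx\tau^{1/2}\). Then
\eqref{eq:goal} says that \(X=L_2\), a contradiction.

For \(n\geq1\), let \(x_{i,n}\in E\) be the image of
\(r_{m+n}1_{D_i}\) under \(h_j\mapsto z_j\). These vectors are disjoint
and finitely supported. If \(\sum_ns_{i,n}^2=1\) for each \(i\), with
finitely many nonzero real terms, Lemma~\ref{lem:khintchine} gives
\begin{equation}\label{eq:rows}
 \Bigl\|\sum_ns_{i,n}x_{i,n}\Bigr\|_E\approx\varphi(\tau),\qquad
 \Bigl\|\sum_i\beta_i\sum_ns_{i,n}x_{i,n}\Bigr\|_E\approx\|u\|_X.
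\end{equation}

(i) Here \(\|x\|_E^q=\sum_k\omega_k\mu_k(x)^q\), where
\(\omega_k=k^{q/p-1}\) or \(\omega\) is nonincreasing. We use the
familiar behavior of flat vectors; compare
\cite[Proposition~4.e.3]{LT1}. Let \(x\) have exactly \(k_0\) nonzero
coordinates. Let \((v_n)\) be bounded in \(E\) and disjoint from
\(x\), with \(\|v_n\|_\infty\to0\). For large \(n\),
\begin{equation}\label{eq:flat}
 \|x+v_n\|_E^q-\|x\|_E^q-\|v_n\|_E^q
 =\sum_k(\omega_{k+k_0}-\omega_k)\mu_k(v_n)^q.
\end{equation}
This tends to zero, since \(\omega_{k+k_0}-\omega_k\) is either
\(o(\omega_k)\) or absolutely summable.

The averages \(v_{i,n}=n^{-1/2}\sum_{n<k\leq2n}x_{i,k}\) satisfy
\(\|v_{i,n}\|_E\approx\varphi(\tau)\), and \(\|v_{i,n}\|_\infty\to0\) as
\(n\to\infty\). Choosing \(n_1,\ldots,n_\nu\) successively large and
using \eqref{eq:rows} and \eqref{eq:flat}, we obtain
\[
 \|u\|_X\approx\Bigl\|\sum_i\beta_iv_{i,n_i}\Bigr\|_E
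 \approx\varphi(\tau)\Bigl(\sum_i\beta_i^q\Bigr)^{1/q}.
\]
In the same way, for each \(l\) we can select \(l\) disjoint terms of
\((v_{1,n})_n\) whose sum has quasi-norm
\(\approx l^{1/q}\varphi(\tau)\). By \eqref{eq:rows}, this quasi-norm
is \(\approx l^{1/2}\varphi(\tau)\). Hence \(q=2\), and \eqref{eq:goal}
follows.

(ii) We may assume that \(M\) satisfies the \(\Delta_2\)-condition on
\((0,\infty)\). The modular \(\varrho(x)=\sum_kM(|x(k)|)\) is additive
on disjoint vectors, and \(\|x\|_E\approx1\) implies
\(\varrho(x)\approx1\). Normalize \(\|u\|_X=1\), so that
\(\beta_i\varphi(\tau)\leq1\), and put
\(n_i=\lceil(\beta_i\varphi(\tau))^{-2}\rceil\). The two relations in
\eqref{eq:rows} give
\[
 \sum_{k=1}^{n_i}\varrho(\beta_ix_{i,k})\approx1,\qquad
 \sum_i\varrho(\beta_ix_{i,k_i})\approx1
\]
for each \(i\) and for each choice of \((k_i)\), respectively. Averaging
the second relation over all choices with \(1\leq k_i\leq n_i\) gives
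\(\sum_in_i^{-1}\approx1\), which is \eqref{eq:goal}.
\end{proof}

The spaces in case (iii) contain \(c_0\), so Lemma~\ref{lem:N}(ii) is
not available. Here we apply Lemma~\ref{lem:step} to disjoint sets.

\begin{proof}[Proof of Theorem~\ref{thm:classical}, case
\textup{(iii)}]
For \(L=2^l\in[1,\alpha]\), put \(R_L=L^{-1}\Phi(1_{(0,L)})\). By
\eqref{eq:spread}, \(N(R_L)\leq\varphi(1)\). Let \(R=R_1\) if
\(\alpha=1\). If \(\alpha=\infty\), let \(R\) be the weak limit of
\(R_L\) along some sequence \(L\to\infty\). By \eqref{eq:spread} and
Lemma~\ref{lem:N}(i),
\begin{equation}\label{eq:lower}
 N(R)\|u\|_2\leq\|u\|_X
\end{equation}
for all step functions \(u\). It suffices to prove the reverse
inequality up to a constant.

If \(E=\ell_{p,\infty}^0\), then \(R\) is compact because
\(N(R)<\infty\). Neither \(\Phi\) nor \(N\) depends on the basis
defining \((\pi_d)\), so we may take a basis of eigenvectors of \(R\).
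Then \(\pi_dR\pi_d\leq R\). If \(E=c_0\), then
\(N(y)=\|y\|_\infty^{1/2}\). In both cases,
\begin{equation}\label{eq:corners}
 N\Bigl(\sum_j\lambda_j\pi_{d_j}R\pi_{d_j}\Bigr)
 \leq N(R)\Bigl(\sum_j\lambda_j\Bigr)^{1/2}\qquad(\lambda_j\geq0).
\end{equation}

Let \(G\) be a dyadic set with \(2|G|\leq\alpha\), let
\(\delta\in(0,1/2]\) be a dyadic rational, and let \(d\geq0\) and
\(\eta>0\). We claim that some dyadic set \(A\) disjoint from \(G\)
satisfies
\begin{equation}\label{eq:newset}
 |A|=\delta,\qquad
 \pi_d\Phi(1_A)\pi_d\leq2\delta\,\pi_dR\pi_d+\eta\pi_d.
\end{equation}
Choose \(L\geq2|G|\) with \(\|\pi_d(R_L-R)\pi_d\|_\infty<\eta/2\), and
put \(B=(0,L)\setminus G\). For large \(n\), the set
\(B(2\delta/L,n)\) has measure at least \(\delta\). By
\eqref{eq:thin}, \(\Phi(1_{B(2\delta/L,n)})\) converges weakly to an
operator dominated by \(2\delta R_L\). Thus, for large \(n\), any
dyadic subset of \(B(2\delta/L,n)\) of measure \(\delta\) satisfies
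\eqref{eq:newset}.

Let \(u=\sum_{i=1}^\nu\beta_i1_{D_i}\), where \(|\beta_i|\leq1\), the
\(D_i\) are distinct dyadic intervals of length \(\tau\leq1/2\), and
\(2\nu\tau\leq\alpha\). Put \(\eps_j=(2\kappa)^{-j}\varphi(\tau)\). We
construct disjoint sets \(A_j\) in \(\nu\) successive groups. The
\(i\)th group consists of \(\tau/\delta_i\) sets of measure
\(\delta_i\), where \(\delta_i\leq\tau\) is a power of \(1/2\) chosen
after the earlier groups are complete. At step \(j\), take
\(d_j=d_{j-1}'\), with \(d_0'=0\). Choose \(A_j\) by
\eqref{eq:newset}, with \(G=\bigcup_{k<j}A_k\) and with \(\eta\) so
small that \(N(\eta\pi_{d_j})<\eps_j\). Then apply
Lemma~\ref{lem:step}. By \eqref{eq:offdiag}, \eqref{eq:newset}, and
\eqref{eq:corners},
\begin{equation}\label{eq:endpoint}
 \Bigl\|\sum_jt_j(Tg_j-b_j)\Bigr\|_E
 \lesssim N(R)\Bigl\|\sum_jt_jg_j\Bigr\|_2+\varphi(\tau)
 \qquad(|t_j|\leq1).
\end{equation}

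Let \(f_i\) and \(Z_i\) be the sums of the \(g_j\) and of the \(b_j\)
over the \(i\)th group. The \(Z_i\) are finite-rank operators acting on
mutually orthogonal subspaces. By \eqref{eq:T}, \eqref{eq:lower}, and
\eqref{eq:endpoint},
\[
 \|Z_i\|_E\leq\Lambda:=C\varphi(\tau),\qquad
 \|Z_i\|_\infty\leq\varphi(\delta_i),
\]
where \(C\) is independent of all choices. If \(E=c_0\), this gives
\(\|\sum_i\beta_iZ_i\|_E\leq\Lambda\). If \(E=\ell_{p,\infty}^0\),
choose each \(\delta_i\) so that
\[
 \varphi(\delta_i)^p\rank(Z_1+\cdots+Z_{i-1})\leq\Lambda^p.
\]
Recall that \(\|x\|_E^p=\sup_{s>0}s^p\,\#\{k:\mu_k(x)\geq s\}\). Take
\(x=\sum_iZ_i\) and \(0<s\leq\|x\|_\infty\), and let \(i\) be the last
index with \(\|Z_i\|_\infty\geq s\). The later blocks contribute
nothing to the expression under the supremum. The block \(Z_i\)
contributes at most \(\Lambda^p\), and so do all the earlier blocks
together. Hence \(\|\sum_i\beta_iZ_i\|_E\leq2^{1/p}\Lambda\).

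Since \(\mu(\sum_i\beta_if_i)=\mu(u)\), \eqref{eq:T} and
\eqref{eq:endpoint} now give
\[
 \|u\|_X\lesssim N(R)\|u\|_2+\varphi(\tau).
\]
Keep \(u\) fixed and let \(\tau\to0\) by subdividing the intervals
\(D_i\). We obtain \(\|u\|_X\lesssim N(R)\|u\|_2\). Scaling, and
splitting the support in two when \(\alpha=1\), extend this to all step
functions. Together with \eqref{eq:lower}, it shows that \(X=L_2\).
\end{proof}

\section{A counterexample}\label{sec:example}

Fix \(2<q<\infty\) and \(\alpha=1\). For a step function \(f\), define
\[
 f^\#=\sup_j\Bigl(\frac1{|I_j|}\int_{I_j}|f-f_{I_j}|^2\Bigr)^{1/2}1_{I_j}.
\]
The next lemma is the dyadic form of the Fefferman--Stein inequality
\cite{FS}. We recall the martingale proof, which follows
Garsia \cite{Garsia}.

\begin{lemma}\label{lem:sharp}
For mean-zero step functions, \(\|f^\#\|_q\approx\|f\|_q\), with
constants depending only on \(q\).
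\end{lemma}

\begin{proof}
Put \(r=q/2>1\). Since \((f^\#)^2\leq\sup_n\Ex_n|f|^2\), Doob's
inequality in \(L_r\) gives \(\|f^\#\|_q\lesssim\|f\|_q\). Write
\(f=\sum_jt_jh_j\) and \(S=\sum_j|t_j|^21_{I_j}\). Let \(S_n\) be the
part of the last sum with \(|I_j|\geq2^{-n}\), so that \(S_{-1}=0\).
Then \(S_n=\Ex_nS_n\) and
\(\Ex_n(S-S_{n-1})=\Ex_n|f-\Ex_nf|^2\leq(f^\#)^2\). By convexity and
summation by parts,
\[
 S^r\leq r\sum_{n\geq0}S_n^{r-1}(S_n-S_{n-1})
 =r\sum_{n\geq0}(S_n^{r-1}-S_{n-1}^{r-1})(S-S_{n-1}).
\]
Thus \(\int S^r\leq r\int S^{r-1}(f^\#)^2\), and H\"older's inequality
gives \(\|S\|_r\leq r\|f^\#\|_q^2\). Paley's square function inequality
\(\|f\|_q^2\lesssim\|S\|_r\) finishes the proof.
\end{proof}

The idea of the example is that \(f^\#\) is a supremum of Hilbertian
seminorms of \(f\). Each seminorm is realized on columns of a matrix, so
\(E\) has to reproduce only the \(L_q\)-norm of a supremum. We obtain
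\(E\) by a variant of Davis's method of placing an unconditional basis
in a symmetric space \cite{Davis}; see also \cite[Section~3.b]{LT1}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For a scalar sequence \(s\), put
\[
 \|s\|_Y=\int_0^1\sup_j|s_j|\,|I_j|^{-1}1_{I_j}.
\]
Then \(\|s\|_\infty\leq\|s\|_Y\leq\|s\|_1\). Let \(m_j=2^{j^2}\), and for
\(x\in c_0\) define
\[
 \gamma_j(x)=\frac1{m_j}\sum_{k\leq m_j^2}\mu_k(x)^q,\qquad
 \|x\|_E=\bigl\|(\gamma_j(x))_j\bigr\|_Y^{1/q}.
\]
Each \(\gamma_j^{1/q}\) is a symmetric norm, and \(\|x\|_E\) is the
\(L_q\)-norm of \(\sup_j\gamma_j(x)^{1/q}|I_j|^{-1/q}1_{I_j}\). Hence
\(\|\cdot\|_E\) is a symmetric norm with the Fatou property. It
dominates \(2^{-1/q}\|\cdot\|_\infty\), and it is finite on the unit
vectors because \(\sum_jm_j^{-1}<\infty\). Let \(E\) be the closure of
the finitely supported sequences in this norm. It is a separable
symmetric Banach sequence space; the normalization of its unit vectors
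plays no role here.

Each \(\gamma_j\) is subadditive on disjoint vectors, and therefore so
is \(\|\cdot\|_E^q\). A copy of \(\ell_2\) in \(E\) would produce, by
the Bessaga--Pe\l czy\'nski selection principle, a disjoint sequence
equivalent to the unit vector basis of \(\ell_2\). This would give
\(n^{1/2}\lesssim n^{1/q}\) for all \(n\). Hence
\(\ell_2\not\hookrightarrow E\). Since \(L_q(0,1)\) contains
\(\ell_2\), it does not embed into \(E\) either.

Partition \(\mathbb N\) into sets \(F_j\) of cardinality \(m_j^2\), and
put \(v_j=m_j^{-1/q}1_{F_j}\). Then
\(\gamma_j(v_i)=2^{-|i^2-j^2|}\), which is at most \(2^{-i-j}\) for
\(i\neq j\). For finitely supported \(s\) it follows that
\[
 |s_j|^q\leq\gamma_j\Bigl(\sum_is_iv_i\Bigr)
 \leq|s_j|^q+2^{-j}\|s\|_\infty^q,
\]
and hence
\begin{equation}\label{eq:blocks}
 \bigl\|(|s_j|^q)\bigr\|_Y\leq\Bigl\|\sum_js_jv_j\Bigr\|_E^q
 \leq2\bigl\|(|s_j|^q)\bigr\|_Y.
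\end{equation}

For a mean-zero step function \(f\), put
\[
 \xi_j(f)=|I_j|^{1/q-1/2}(f-f_{I_j})1_{I_j}\in L_2(0,1).
\]
Only finitely many of these vectors are nonzero. Define a finite-rank
operator \(Wf:\ell_2\to\ell_2\otimes L_2(0,1)\) on the unit vectors by
\[
 (Wf)e_k=m_j^{-1/q}\,e_k\otimes\xi_j(f)\qquad(k\in F_j),
\]
and identify the target space with \(\ell_2\) by a fixed unitary. The
map \(W\) is linear, and \(|Wf|\) is the diagonal operator with diagonal
\(\sum_j\|\xi_j(f)\|_2v_j\). Since
\(\|(\|\xi_j(f)\|_2^q)\|_Y=\|f^\#\|_q^q\), \eqref{eq:blocks} and
Lemma~\ref{lem:sharp} give
\[
 \|Wf\|_E\approx\|f^\#\|_q\approx\|f\|_q.
\]
Thus \(W\) extends to an embedding into \(\CE\) of the mean-zero
subspace of \(L_q(0,1)\). That subspace contains an isometric copy of
\(L_q(0,1)\), by the map used at the end of Section~\ref{sec:proof}.
\end{proof}

\end{document}
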